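\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\fH{{\mathfrak H}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\ve{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}

\title{The twisted local index formula via nilpotent invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Moscovici's local index formula for spectral triples twisted by scaling automorphisms, and with it of the Connes--Moscovici formula for simple dimension spectrum. The difference between the residue cocycle and the Connes--Chern character comes from an algebra of symbols, and by Goodwillie's theorem it can be tested on the symbols that commute with the phase of $D$. No heat kernel estimate and no deformation of $D$ is needed. When the scaling character is nontrivial, the proof brings out a term linear in its logarithm that is missing from the original formula. This term vanishes for Euclidean similarities, but not in general.
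\end{abstract}

\maketitle

\section*{Introduction}

Index theory rests on the fact that a global invariant can be computed from local data. For a spectral triple this is the theorem of Connes and Moscovici \cite{CM95}: the Connes--Chern character, which is made of operator traces, is cohomologous to a cocycle $\tau$ made of residues. Moscovici \cite{M} proposed a version of $\tau$, called the Ansatz, for the twisted spectral triples of \cite{CM08}. His main result \cite[Theorems 4.11 and 4.14]{M} is that the Ansatz is a cocycle and represents the character when the twist comes from a group of unitaries satisfying $UDU^*=\mu(U)D$. For twists of other kinds it can fail, as Goffeng, Mesland and Rennie have shown \cite{GMR}.

The proof in \cite{CM95}, its simplification by Higson \cite{Hig}, the semifinite version \cite{CPRS} and the twisted proof in \cite{M} all reach the character in two stages. They transgress $\tau$ to a single cochain of high degree, and then deform $D$ to its phase $F$ through $D|D|^{-u}$. Each stage needs its own cochains and trace-norm estimates.

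We leave $D$ fixed and enlarge the algebra instead. Both sides of the formula extend to the pseudodifferential operators of order $0$ that commute with $F$ to leading order, and their difference depends only on symbols. Modulo a nilpotent ideal, every such symbol equals one that commutes with $F$ exactly. By Goodwillie's theorem \cite{Goo} it is therefore enough to compare the two sides on the commutant of $F$. There both vanish in the even case, and in the odd case they differ by a cocycle in an acyclic complex of polynomials. The only analysis left is the basic pseudodifferential calculus. The untwisted formula is not assumed; it is the case of the trivial group.

The scope of the result calls for a comment. The theorems of \cite{M} are stated for invertible $D$. We prove them as stated, and without the assumption made there on decay in vertical strips. A bounded inverse, however, forces $\mu=1$, because the spectrum of $|D|$ is invariant under multiplication by $\mu(U)$. A nontrivial twist thus requires the extension to non-invertible $D$ sketched in \cite[\S4.5]{M}, and that extension is false in general (Example~\ref{even}). What we prove for arbitrary $D$ is that the character is the class of $\tau+\kappa$, where $\kappa$ is an explicit residue cochain linear in $\log\mu$. For the similarities of $\R^n$, the example on which \cite{M} is modeled, we show that $\kappa=0$, so the original formula holds there.

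Several ingredients are borrowed. The coboundary computation in \S2.2 is that of the JLO cocycle \cite{JLO,GS}, in its form for KMS functionals \cite{Kas}. Algebraic JLO cocycles on symbols were used by Perrot \cite{P13}, and absorbing the twist into a scale variable is a form of the usual passage from type III to type II (cf.\ \cite{CM08}). The complex in \S2.3 is the simplest Hopf cyclic complex \cite{CM98}. The cochains in \S3.1 are due to Connes \cite{Con}, and their renormalization follows Perrot \cite{P10}. Closest in spirit are Nistor \cite{Nis} and Rodsphon \cite{Rod}, who identify index cocycles by excision. The step we have not seen elsewhere is the reduction to the commutant of $F$.

Section 1 fixes the hypotheses and the symbol calculus. Section 2 treats the residue cochain and Section 3 the character. In Section 4 we compare them and discuss the examples.

\section{Scaling automorphisms and symbols}

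\subsection{Hypotheses}
Let $(\cA,\fH,D)$ be a $(p,\infty)$-summable spectral triple of parity $\ve\in\{0,1\}$. We do not assume that $\cA$ is unital or that $D$ is invertible. Let $\gamma$ be the grading if $\ve=0$, and $\gamma=1$ if $\ve=1$. Let $G$ be a group of unitaries that commute with $\gamma$, normalize $\cA$ and satisfy $UDU^*=\mu(U)D$ with $\mu(U)>0$. A subscript $G$ denotes the algebraic crossed product. It carries an automorphism $\sigma$ and a derivation $\ell=\log\sigma$,
\[
\sigma(xU)=\mu(U)^{-1}xU,\qquad \ell(xU)=-\log\mu(U)\;xU .
\]

Put $\Lambda=\max(|D|,1)$, and let $F$ be the sign of $D$, completed on $\ker D$ in the usual way. If $\ve=1$, set $F=1$ there. If $\ve=0$, add to $\fH$ an oppositely graded copy of the $G$-module $\ker D$, on which $\cA$ and $D$ act by zero, and let $F$ exchange the two copies. Thus $F^2=1$, $D=F|D|$, and $F$ commutes with $D$ and $G$.

With $\delta=[|D|,\cdot\,]$, let $\cB$ be the span of the words in $\delta^k(a)$, $\delta^k([D,a])$, $\gamma$, $F$ ($a\in\cA$, $k\ge0$) that contain a letter of one of the first two kinds. Set
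\[
\zeta_P(z)=\Tr(P\Lambda^{-2z}),\qquad \rho(P)=\Res_{z=0}\zeta_P(z),\qquad
\TR(P)=\Res_{z=0}\Gamma(z)\zeta_P(z).
\]
For invertible $D$, replacing $\Lambda$ by $|D|$ changes $\zeta_P$ by an entire function vanishing at $0$, which affects nothing below. We assume smoothness, simple dimension spectrum and the Selberg principle, as in \cite[\S4.1]{M}:
\begin{itemize}
\item[(H1)] The operators $\delta^k(a)$ and $\delta^k([D,a])$ are defined and bounded, and their products with $\Lambda^{-s}$ are of trace class for $s>p$.
\item[(H2)] For $P\in\cB_G$, $\zeta_P$ continues meromorphically to $\C$ with simple poles.
\item[(H3)] $\rho$ is $\sigma$-invariant: $\rho(x\Lambda^{-k}U)=0$ if $x\in\cB$, $k\ge0$ and $\mu(U)\ne1$.
\end{itemize}
In \cite{M} residues are taken of words containing $\gamma$ and $F$, although these are not listed among the generators of $\cB$. The letter $\gamma$ is needed to define $\tau$, and $F$ to define $\kappa$. In \S4.2 we remove $F$ from the hypotheses when $\mu=1$.

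\subsection{The character and the Ansatz}
A $q$-cochain on an algebra $A$ is a linear form on $(A\oplus\C1)\otimes A^{\otimes q}$, or on $A$ if $q=0$. Terms with the adjoined unit outside the first slot count as zero. The Hochschild coboundary is $b$, and
\[
B\varphi(a_0,\dots,a_n)=\sum_{j=0}^n(-1)^{nj}\varphi(1,a_j,\dots,a_n,a_0,\dots,a_{j-1}).
\]
$HP^*(A)$ is the cohomology of $b+B$ on cochains with finitely many components. Congruences between integers are modulo $2$.

The Connes--Chern character is the class in $HP^\ve(\cA_G)$ of
\[
\ch^n(a_0,\dots,a_n)=\frac{\Gamma(\frac n2+1)}{2\,n!}\,\Tr\big(\gamma F[F,a_0]\cdots[F,a_n]\big),
\qquad n\ge p,\ n\equiv\ve .
\]
It is independent of $n$ and homotopy invariant \cite[Part I]{Con}. In particular the invertible double of \cite{M} gives the same class: up to a degenerate summand, its phase is $F$ rotated through an angle of order $\Lambda^{-1}$.

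Write $[D,a]_\sigma=Da-\sigma(a)D$ and $\nabla_\sigma P=D^2P-\sigma^2(P)D^2$. For $k=(k_1,\dots,k_q)$ with $k_j\ge0$, put $m_j=2(k_1+\dots+k_j)+j$. The Ansatz has the components
\begin{gather}\label{ansatz}
\tau^q(a_0,\dots,a_q)=\sum_k c_{q,k}\,\rho\Big(\gamma a_0\prod_{j=1}^q\nabla_\sigma^{k_j}\big([D,\sigma^{-m_j}a_j]_\sigma\big)\,\Lambda^{-m_q}\Big),\\
\notag
c_{q,k}=\frac{(-1)^{|k|}\,\Gamma(|k|+\frac q2)}{k_1!\cdots k_q!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+q)},
\end{gather}
for $q>0$, $q\equiv\ve$, together with $\tau^0(a)=\TR(\gamma a)$ if $\ve=0$. We omit the customary factor $\sqrt{2i}$ from both odd cochains.

\subsection{Symbols}
Let $\op^r$ consist of the operators $X$ on $\bigcap_s\Dom\Lambda^s$ such that $\Lambda^sX\Lambda^{-s-r}$ is bounded for all real $s$. Let $J$ be the ideal of those $X\in\op^0$ for which every $\Lambda^sX\Lambda^{1-s}$ is of trace class. Put
\[
\Psi^{-k}=J+\sum_{j\ge k}\cB\Lambda^{-j},\qquad \Psi=\Psi^0,
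\]
and fix an integer $N>2p+2$.

\begin{lem}\label{calculus}
The spaces $\Psi^{-k}$ make $\Psi$ a filtered algebra with $\Psi^{-N}=J$ and $[F,\cA]\subset\Psi^{-1}$. The map $\Ad\Lambda-1$ lowers the order by one. The group $G$ preserves the filtration and commutes with $\Ad\Lambda$ modulo $J$.
\end{lem}

\begin{proof}
For $x\in\cB$ one has $|D|^mx=\sum_j\binom mj\delta^j(x)|D|^{m-j}$. By duality and interpolation $\cB\subset\op^0$, so (H1) makes $x\Lambda^{-s}$ trace class for $s>p$. Moreover $\Lambda^rx\Lambda^{r'}$ is trace class whenever $r+r'<-2p-1$. Indeed, taking adjoints we may assume $r\ge r'$, so that $r'<-p$. The case $r\le0$ is then clear, and for $r>0$ we use the formula above with $m=\lceil r\rceil$. Hence $\cB\,\op^{-N}$ and $\op^{-N}\cB$ lie in $J$.

The operators
\begin{equation}\label{compact}
\Lambda-|D|\qquad\text{and}\qquad U\Lambda^wU^*-\mu(U)^w\Lambda^w\quad(w\in\C)
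\end{equation}
are bounded, compactly supported functions of $D$, so they lie in every $\op^r$. The first gives, modulo $J$,
\[
\Lambda x\Lambda^{-1}=x+\delta(x)\Lambda^{-1},\qquad [F,a]=\big([D,a]-F\delta(a)\big)\Lambda^{-1}.
\]
Thus $\Ad\Lambda$ is unipotent on $\Psi/J$, and its inverse also preserves the filtration. This implies $\Psi^{-j}\Psi^{-k}\subset\Psi^{-j-k}$. The assertions about $G$ follow from $U\cB U^*=\cB$ and the second operator in \eqref{compact}.
\end{proof}

Our algebra of \emph{symbols} is $\cS=(\Psi/J)_G$. It has the multipliers $F$ and $\gamma$, the unipotent automorphism $\alpha(xU)=\Lambda x\Lambda^{-1}U$, and the derivation $\partial=\log\alpha$, which lowers the order. By \eqref{compact}, conjugation by $\Lambda$ acts on symbols as $\alpha\sigma=e^{\partial+\ell}$.

Let $\cO$ be the ring of holomorphic functions on $\re z>-\frac12$. For $X\in J_G$ we have $\zeta_X\in\cO$, so $\rho(X)=0$ and $\TR(X)=\Tr(X)$. Hence $\TR$ is defined on $\Psi_G$ and $\rho$ on $\cS$. Both are invariant under conjugation by $F$, $\gamma$ and $\Lambda$. By (H3), $\rho\circ\alpha=\rho$ and $\rho\circ\ell=0$.

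\begin{lem}\label{defect}
The functional $\rho$ is a trace, and for $X,Y\in\Psi_G$
\[
\TR([X,Y])=2\rho\big(X\,(\partial+\ell)Y\big).
\]
\end{lem}

\begin{proof}
Since the poles are simple, both assertions follow from
\begin{equation}\label{move}
\zeta_{YX}(z)-\zeta_{X\,(\alpha\sigma)^{-2z}Y}(z)\in z\cO .
\end{equation}
Here $(\alpha\sigma)^{-2z}Y$ is lifted to a finite sum $Y+z\sum f_j(z)Y_j$, with $f_j$ entire and $Y_j\in\Psi_G$. The case $Y\in J_G$ is clear, so let $Y=yU$ with $y\in\cB\Lambda^{-j}$. We have $\zeta_{YX}(z)=\Tr(X\Lambda^{-2z}yU)$. With $y_k=(\operatorname{ad}\Lambda)^ky\in\op^0$, the resolvent identity and Cauchy's formula give the familiar expansion (cf.\ \cite{CM95,Hig})
\[
\Lambda^{-2z}y=\sum_{k<M}\binom{-2z}{k}y_k\Lambda^{-k-2z}
+\frac1{2\pi i}\int\lambda^{-2z}(\lambda-\Lambda)^{-1}y_M(\lambda-\Lambda)^{-M}d\lambda,
\]
where the integral runs down the line $\re\lambda=\frac12$. Take $M=N+2$. The integrand is $O(|\lambda|^{-3-2\re z})$ in $\op^{-N}$, so the remainder is holomorphic in $\op^{-N}$ for $\re z>-1$, and by the formula itself it vanishes at $0$. As $X\Lambda^{-N}$ is trace class, it contributes an element of $z\cO$. The sum represents $\alpha^{-2z}(y)\Lambda^{-2z}$, because $y_k\Lambda^{-k}=(\Ad\Lambda-1)^ky$. Finally, by \eqref{compact}, moving $\Lambda^{-2z}$ across $U$ produces the factor $\mu(U)^{2z}$ and another error in $z\cO$.
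\end{proof}

The comparison will take place on the algebra
\[
\cE=\{a\in\Psi_G\,:\ \gamma a=a\gamma,\ [F,a]\in\Psi_G^{-1}\}\ \supset\ \cA_G .
\]

\section{The residue cochain on symbols}

\subsection{A formal heat functional}
Adjoin to $\cS$ a variable $L$ that commutes with $F$ and $\gamma$ and satisfies $Lx=\alpha(x)L$. For $m\ge0$ let $\cR_m$ consist of the elements $xL^m$ with $x\in\cS$, subject to $\gamma x=(-1)^mx\gamma$ if $\ve=0$. On the graded algebra $\cR=\bigoplus\cR_m$ let $d$ be the graded commutator with $FL$. Then
\[
d^2(xL^m)=[L^2,xL^m]=(\alpha^2-1)(x)\,L^{m+2}.
\]
So $d^2$ is nilpotent, and the automorphisms $h_s=\exp(-sd^2)$ are polynomial in $s$. Define
\[
T(xL^m)=\Gamma(m/2)\,\rho(\gamma x),\qquad m>0,\ m\equiv\ve .
\]

\begin{lem}\label{kms}
Let $X\in\cR_k$ and $Y\in\cR_l$, with $m=k+l>0$ and $m\equiv\ve$. Then
\[
T(XY)=(-1)^{kl}\,T(Y\,h_1X).
\]
Moreover $T\circ d=0$ and $T\circ h_s=T$.
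\end{lem}

\begin{proof}
For $X=xL^k$ and $Y=yL^l$, the binomial series gives
\[
T(Y\,h_1X)=\sum_{j\ge0}\frac{(-1)^j\Gamma(\frac m2+j)}{j!}\,\rho\big(\gamma y\,\alpha^l(\alpha^2-1)^jx\big)
=\Gamma(\tfrac m2)\,\rho\big(\gamma y\,\alpha^{-k}x\big).
\]
As $\rho$ is an $\alpha$-invariant trace, this is $(-1)^{kl}\Gamma(\frac m2)\rho(\gamma x\,\alpha^ky)=(-1)^{kl}T(XY)$. The same computation with the multiplier $X=FL$ gives $T\circ d=0$, and hence $T\circ h_s=T$.
\end{proof}

For $a_j\in\cR_0$ and $q>0$, $q\equiv\ve$, put
\begin{equation}\label{jlo}
\tau^q(a_0,\dots,a_q)=\int_{\Delta_q}T\big(a_0\,h_{s_1}(da_1)\cdots h_{s_q}(da_q)\big)\,ds,
\end{equation}
where $\Delta_q=\{0\le s_1\le\dots\le s_q\le1\}$. On $\cA_G$ this is the Ansatz. To see it, write $xL^m$ as $(x\Lambda^m)\hbar^m$. In this notation $\hbar P=\sigma^{-1}(P)\hbar$ and $FL$ acts as $\hbar D$, so that
\[
d^{2k+1}a=\nabla_\sigma^k\big([D,\sigma^{-2k-1}a]_\sigma\big)\hbar^{2k+1},\qquad
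T(P\hbar^m)=\Gamma(m/2)\,\rho(\gamma P\Lambda^{-m}).
\]
Expand each $h_{s_j}$ and move the powers of $\hbar$ to the right. Since the integral of $s_1^{k_1}\cdots s_q^{k_q}$ over $\Delta_q$ is the reciprocal of $(k_1+1)\cdots(|k|+q)$, we obtain \eqref{ansatz}.

Formula \eqref{jlo} and $\tau^0=\TR(\gamma\,\cdot)$ extend $\tau$ to $\cE$. For $a\in\cE$ the coefficient of $L$ in $da$ is $F(\alpha-1)a+[F,a]$, of order $-1$. Hence $\tau^q=0$ on $\cE$ for $q\ge N$.

\subsection{The coboundary}

\begin{prop}\label{cob}
If $\ve=1$, then $(b+B)\tau=0$. If $\ve=0$, the only possibly nonzero component of $(b+B)\tau$ on $\cE$ is
\[
(b\tau^0+B\tau^2)(a_0,a_1)=2\rho\big(\gamma a_0\,\ell(a_1)\big).
\]
\end{prop}

\begin{proof}
Let $n\equiv\ve+1$. Put $\Phi(v_0,\dots,v_n)=T\big(h_{v_0}(da_0)\cdots h_{v_n}(da_n)\big)$ and $I=\int_{\Delta_n}\Phi(0,s)\,ds$. Lemma~\ref{kms} turns the $j$th term of $B\tau^{n+1}(a_0,\dots,a_n)$ into the integral of $\Phi$ over the part of the region
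\[
0\le v_0\le1,\qquad v_0\le v_1\le\dots\le v_n\le v_0+1
\]
where $v_{j-1}\le1\le v_j$ (for $j=0$, where $v_n\le1$). These parts tile the region, and $\Phi$ is invariant under common translations of its variables. Hence $B\tau^{n+1}=I$.

On the other hand, $T\circ d=0$ and $h_sd^2=-\frac{d}{ds}h_s$ give
\[
I=\sum_{j=1}^n(-1)^{j-1}\int_{\Delta_n}T\Big(a_0\,h_{s_1}(da_1)\cdots\frac{d}{ds_j}h_{s_j}(a_j)\cdots h_{s_n}(da_n)\Big)\,ds .
\]
This is zero for $n=0$. For $n\ge2$, integrate the $j$th term in $s_j$. The face $s_1=0$ contributes $-\tau^{n-1}(a_0a_1,a_2,\dots)$. The face $s_j=s_{j+1}$ contributes $(-1)^{j-1}\tau^{n-1}(\dots,a_ja_{j+1},\dots)$, by the Leibniz rule. The face $s_n=1$ contributes $(-1)^{n-1}\tau^{n-1}(a_na_0,a_1,\dots)$, by Lemma~\ref{kms}. Thus $I=-b\tau^{n-1}$. For $n=1$,
\[
I=T\big(a_0(h_1a_1-a_1)\big)=\sum_{j\ge1}\frac{(-1)^j}{j}\rho\big(\gamma a_0(\alpha^2-1)^ja_1\big)=-2\rho(\gamma a_0\,\partial a_1),
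\]
whereas $b\tau^0(a_0,a_1)=2\rho(\gamma a_0(\partial+\ell)a_1)$ by Lemma~\ref{defect}.
\end{proof}

For $\ve=1$ this argument is purely algebraic. It applies, with $F=1$, to any algebra with a unipotent automorphism $\alpha$ and an invariant trace $\rho$.

\subsection{Symbols commuting with the phase}
Let $\cS_0\subset\cS$ be the commutant of $F$ and $\gamma$.

\begin{prop}\label{central}
If $\ve=0$, then $\tau^q$ vanishes on $\cS_0$ for all $q>0$. If $\ve=1$, then on $\cS_0$ the cocycle $\tau$ is cohomologous to $\sqrt\pi\,\rho(Fa_0\,\partial a_1)$.
\end{prop}

\begin{proof}
If $\ve=0$, then $\tau^q$ is a sum of terms $\rho(\gamma x)$ with $Fx=xF$. Conjugation by $F$ changes the sign of such a term, so it is zero.

Let $\ve=1$. Let $K^q$ be the space of polynomials in $\xi_1,\dots,\xi_q$ divisible by $\xi_1\cdots\xi_q$, and call their total degree the \emph{weight}. Define a linear map $P\mapsto\widehat P$ by sending $\xi^k$ to the cochain $\rho(Fa_0\,\partial^{k_1}a_1\cdots\partial^{k_q}a_q)$ on $\cS_0$. It kills all weights $\ge N$. Since $\rho(F\,\cdot)$ is a trace on $\cS_0$ vanishing on the range of $\partial$, the coboundaries correspond to the weight-preserving operators
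\begin{align*}
bP&=P(\xi_2,\dots,\xi_{q+1})+\sum_{j=1}^q(-1)^jP(\dots,\xi_j+\xi_{j+1},\dots)+(-1)^{q+1}P(\xi_1,\dots,\xi_q),\\
BP&=\sum_{j=0}^{q-1}(-1)^{(q-1)j}P(\xi_j,\dots,\xi_{q-1},\xi_0,\dots,\xi_{j-1}),\qquad \xi_0=-\xi_1-\dots-\xi_{q-1}.
\end{align*}

In each weight $w\ge2$ this complex is acyclic. Indeed, label the monomial $\xi^k/k!$ by the set of partial sums $\{k_1,\,k_1+k_2,\dots,\,k_1+\dots+k_{q-1}\}\subset\{1,\dots,w-1\}$. Then $b$ becomes exterior multiplication by $-(1,\dots,1)$ on $\bigwedge\C^{w-1}$, which is exact. Acyclicity for $b+B$ follows by removing the top component of a cocycle repeatedly.

On $\cS_0$ we have $da=F(e^\partial-1)(a)L$. So \eqref{jlo} reads $\tau=\sum_{w\ge1}\widehat{P_w}$, where $P_w\in\bigoplus_qK^q$ has weight $w$ and does not depend on the algebra, and $P_1=\Gamma(\frac12)\xi_1$. It remains to see that each $P_w$ is a cocycle. Consider the finite matrices indexed by $\R$ over $\C[v]/(v^{w+1})$, with
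\[
F=1,\qquad \partial e_{yy'}=v(y-y')e_{yy'},\qquad \rho=\text{coefficient of $v^w$ in the trace}.
\]
There $\widehat P(e_{y_0y_1},\dots,e_{y_qy_0})$ is the weight $w$ part of $P(y_1-y_2,\dots,y_q-y_0)$, and so determines that part. Proposition~\ref{cob} for this algebra gives $(b+B)P_w=0$.
\end{proof}

\section{A local form of the character}

\subsection{Renormalization}
For $f=\TR$ or $f=\rho$, and all $q\ge0$ with $q\equiv\ve+1$, define on $\cE$
\[
\eta_f^q(a_0,\dots,a_q)=C_q\,f\big(\gamma Fa_0[F,a_1]\cdots[F,a_q]\big),\qquad C_q=\frac{\Gamma(\frac{q+1}2)}{2\,q!}.
\]

\begin{lem}\label{eta}
If $\ve=0$, the component of $(b+B)\eta_f$ in degree $0$ is $f(\gamma\,\cdot)$. In degree $n\ge1$ the component is a linear combination of terms $f([X,Y])$, where $X$ and $Y$ are words in $\gamma$, $F$, $a_j$, $[F,a_j]$. Together they contain each $a_j$ once, and at least $n-1$ factors $[F,a_j]$.
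\end{lem}

\begin{proof}
Write $\approx$ for equality modulo such terms. Let $n\equiv\ve$, and put $\omega_j=a_0[F,a_1]\cdots[F,a_j]$. Moving $\gamma$ across $F$ or $\omega_{n-1}$ produces the sign $(-1)^{n-1}$. Hence
\begin{align*}
b\eta_f^{n-1}&=(-1)^{n-1}C_{n-1}\,f(\gamma F\omega_{n-1}a_n-\gamma Fa_n\omega_{n-1})\\
&\approx C_{n-1}\,f(\gamma\omega_{n-1}a_nF-\gamma\omega_{n-1}Fa_n)=-C_{n-1}\,f(\gamma\omega_n).
\end{align*}
Since $F$ anticommutes with each $[F,a_j]$, the $n+1$ terms of $B\eta_f^{n+1}$ are equivalent, and $[F,a_0]\cdots[F,a_n]=F\omega_n-(-1)^n\omega_nF$. Therefore
\[
B\eta_f^{n+1}\approx(n+1)C_{n+1}\,f\big(\gamma F[F,a_0]\cdots[F,a_n]\big)=2(n+1)C_{n+1}\,f(\gamma\omega_n),
\]
with equality for $n=0$. Now use $C_{n-1}=2(n+1)C_{n+1}$ and $2C_1=1$.
\end{proof}

\begin{prop}\label{chi}
The cocycle $\chi=(b+B)\eta_{\TR}$ has finitely many components, and on $\cA_G$ it represents the Connes--Chern character. Its components of positive degree depend only on symbols, and $\chi^0=\tau^0$ if $\ve=0$.
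\end{prop}

\begin{proof}
Lemmas \ref{eta} and \ref{defect} give the last sentence, and show that $\chi^n=0$ for $n>N$. For such $n\equiv\ve$, the cochain $\eta_{\TR}^{n+1}$ involves only ordinary traces, so $B\eta_{\TR}^{n+1}=\ch^n$. Thus $\chi-\ch^n=(b+B)\sum_{q<n}\eta_{\TR}^q$.
\end{proof}

\subsection{The logarithmic term}
The cochain $\theta=\eta_\rho$ has finitely many components and depends only on symbols. By Lemma~\ref{eta}, $(b+B)\theta$ is $\rho(\gamma\,\cdot)$ if $\ve=0$, and zero if $\ve=1$. We contract $\theta$ with the derivation $\ell$. On chains put $\iota(a_0)=0$ and, for $n\ge1$,
\begin{align*}
\iota(a_0,\dots,a_n)={}&(-1)^{n+1}\big(\ell(a_n)a_0,a_1,\dots,a_{n-1}\big)\\
&-\sum_{1\le i\le j\le n}(-1)^{in}\big(1,a_i,\dots,\ell(a_j),\dots,a_n,a_0,\dots,a_{i-1}\big).
\end{align*}
Rinehart's homotopy formula \cite[4.1.7--4.1.8]{Lod} states that $\iota(b+B)+(b+B)\iota$ sends $(a_0,\dots,a_n)$ to $\sum_j(a_0,\dots,\ell(a_j),\dots,a_n)$. This sum is annihilated by $\theta$, because $\rho\circ\ell=0$. We define
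\[
\kappa=2\,\theta\circ\iota .
\]
Then $(b+B)\kappa=-2\big((b+B)\theta\big)\circ\iota$. This is zero if $\ve=1$, and is the $1$-cochain $-2\rho(\gamma\,\ell(a_1)a_0)$ if $\ve=0$. By Proposition~\ref{cob},
\begin{equation}\label{closed}
(b+B)(\tau+\kappa)=0\qquad\text{on }\cE .
\end{equation}

\section{Nilpotent invariance and the local index formula}

\subsection{The comparison}
We use Goodwillie's theorem: \emph{if $I$ is a nilpotent ideal of a complex algebra $A$, then $HP^*(A/I)\to HP^*(A)$ is an isomorphism}. See \cite[II.5]{Goo}, and \cite{CQ} for the bivariant, non-unital form.

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}. Then $\tau+\kappa$ is a $(b,B)$-cocycle on $\cA_G$, and its class in $HP^\ve(\cA_G)$ is the Connes--Chern character. If $D$ is invertible, or more generally if $\mu=1$ or $\theta$ vanishes on $\cA_G$, then $\kappa=0$ on $\cA_G$, and the Ansatz $\tau$ is itself a cocycle representing the character.
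\end{thm}

\begin{proof}
By \eqref{closed} and Proposition~\ref{chi}, $\psi=\tau+\kappa-\chi$ is a cocycle on $\cE$ that has no component in degree $0$ and depends only on symbols. It thus descends to the image $\bar\cE$ of $\cE$ in $\cS$, and it suffices to show that it is exact there.

By averaging, every element of $\cS_0$ lifts to an element of $\cE$ commuting with $F$. In particular $\cS_0\subset\bar\cE$. The elements of order $-1$ form a nilpotent ideal $I$ of $\bar\cE$, and the identity
\[
a=\tfrac12(a+FaF)+\tfrac12F[F,a]
\]
shows that $\bar\cE=\cS_0+I$. So $\bar\cE$ and $\cS_0$ are both nilpotent extensions of $\bar\cE/I$. By Goodwillie's theorem the restriction $HP^*(\bar\cE)\to HP^*(\cS_0)$ is an isomorphism.

On elements commuting with $F$, all $\eta_f^q$ with $q>0$ vanish. If $\ve=0$, it follows that $\chi$ and $\kappa$ vanish there, and $\psi=0$ on $\cS_0$ by Proposition~\ref{central}. If $\ve=1$, only $\eta_f^0=\frac{\sqrt\pi}2f(F\,\cdot)$ survives. By Lemma~\ref{defect}, $\chi-\kappa$ then reduces on $\cS_0$ to the $1$-cochain
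\[
\sqrt\pi\,\rho\big(Fa_0(\partial+\ell)a_1\big)-\sqrt\pi\,\rho\big(F\ell(a_1)a_0\big)=\sqrt\pi\,\rho(Fa_0\,\partial a_1).
\]
So $\psi$ is exact on $\cS_0$, again by Proposition~\ref{central}.

The last assertion follows from the definition of $\kappa$, since $\mu=1$ means $\ell=0$.
\end{proof}

\subsection{Removing the phase from the hypotheses}
The following complement covers the narrowest reading of the hypotheses of \cite{M} for invertible $D$.

\begin{prop}
If $\mu=1$, then $\tau$ is a cocycle representing the character even when {\rm(H2)} is assumed only for words not containing $F$.
\end{prop}

\begin{proof}
We repeat the proof with $\kappa=0$, keeping the variable $z$. Consider the germs of holomorphic functions at $\re z=+\infty$. The form $\Res_{z=0}$ is defined on those that continue meromorphically to $\re z>-\frac12$; extend it linearly to all of them in any way. Put $\TR(X)=\Res(\Gamma\zeta_X)$, and $\rho(gX)=\Res(g\zeta_X)$ for $g\in\cO$. The proof of \eqref{move} did not use (H2), so Lemma~\ref{defect} becomes
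\[
\rho(gYX)=\rho(gX\,\alpha^{-2z}Y),\qquad \TR([X,Y])=\rho\big(X\,\Gamma(z)(1-\alpha^{-2z})Y\big).
\]
Set $T(xL^m)=\rho(\Gamma(\frac m2+z)\gamma x)$. This does not change $\tau$ on $\cA_G$, because the operators in \eqref{ansatz} expand into words without $F$, whose poles are simple. In Lemma~\ref{kms} the binomial series acquires the factor $\alpha^{-2z}$, which the new trace rule absorbs. In Proposition~\ref{cob} the series for $n=1$ sums to $\Gamma(z)(\alpha^{-2z}-1)$, so $(b+B)\tau=0$. Proposition~\ref{chi}, the reduction to $\cS_0$ and the even case are unchanged.

In the odd case, take the complex $K$ of \S2.3 with coefficients in $\cO$, modulo weights $\ge N$. The last term of $b$ acquires the factor $e^{-2z\xi_{q+1}}$, and the $j$th term of $B$ the factor $e^{-2z(\xi_j+\dots+\xi_{q-1})}$. So $b+B$ changes only by terms that raise the weight. The matrix algebra, with $z$ a positive number and $e_{yy}$ given the trace $e^{-2zvy}$, shows as before that $K$ is a complex and that $\tau$ comes from a cocycle in it. So does $\chi$, which comes from $\frac{\sqrt\pi}2\Gamma(z)(1-e^{-2z\xi_1})$. The difference has the weight one part
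\[
\big(\Gamma(\tfrac12+z)-\sqrt\pi\,\Gamma(1+z)\big)\xi_1=2z\,g(z)\,\xi_1,\qquad g\in\cO=K^0,
\]
which we remove by subtracting $bg$. The lowest weight part of what remains is closed for the old differential, and hence exact for it. We can therefore remove the weights $2,\dots,N-1$ in turn.
\end{proof}

\subsection{Euclidean similarities}
Let $\cA=C_c^\infty(\R^n)$, let $D$ be the flat Dirac operator, and let $G$ consist of the spin lifts of the orientation preserving similarities. This is the triple of \cite[\S3.3]{M}.

\begin{prop}
For this triple $\theta$ vanishes on $\cA_G$. Hence the Ansatz is a cocycle representing the character.
\end{prop}

\begin{proof}
We must show that $\rho(\gamma Fa_0[F,a_1]\cdots[F,a_q]U)=0$ for functions $a_j$ and $q\equiv n+1$. By (H3) we may assume that $U$ is an isometry. We use the stationary phase description of the residue \cite[\S\S2--3]{Dave}, which applies to any single isometry. The residue is zero if there are no fixed points. Otherwise these form an affine space $V$ of dimension $m\equiv n$, and the residue is the integral over $V$ of a differential expression in $a_0,\dots,a_q$ with constant coefficients. It vanishes on operators of order less than $-m$, which settles the case $q>m$. The case $q=m$ is excluded by parity.

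Let $q<m$. After a Fourier transform along $V$, the residue is given by a polynomial in the frequencies of $a_1,\dots,a_q$ and in the normal derivatives. Given these $q$ frequencies, choose a unit vector $u$ along $V$ orthogonal to all of them. Reflection in $u^\perp$, combined with Clifford multiplication by $u$, commutes with $U$ and sends $F$ to $-F$ and $\gamma$ to $(-1)^{n+1}\gamma$. It thus multiplies the polynomial by $(-1)^{n+q}=-1$, while fixing the given frequencies. So the polynomial is zero.
\end{proof}

\subsection{The logarithmic term is needed}
The finite part at $t=0$ of an expansion containing $\log t$ changes when $t$ is rescaled. This is overlooked in \cite[Lemma 4.10]{M} and in the derivation of \cite[Lemma 4.12]{M}, and it affects the conclusion.

\begin{ex}\label{even}
Let $D$ be the Dirac operator on $\R^2$, and let $G$ be generated by a dilation $U$ with $\mu(U)\ne1$. Let $\cA$ consist of the classical pseudodifferential operators of order $-1$ with compactly supported kernel on the positive spinors, extended by zero. Up to entire functions bounded in vertical strips, the zeta functions are sums of integrals
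\[
\iint e^{i(1-\lambda)x\cdot\xi}\,r(x,\xi)\max(|\xi|,1)^{-2z}\,dx\,d\xi,\qquad\lambda\in\mu(G),
\]
with $r$ a classical symbol of compact support in $x$. Such an integral is entire if $\lambda\ne1$ and has only simple real poles if $\lambda=1$. In both cases it is bounded at infinity in vertical strips. So (H1)--(H3) hold, and so does the decay assumption of \cite{M}. But by Proposition~\ref{cob},
\[
(b\tau^0+B\tau^2)(aU^*,Ua^*)=-2\log\mu(U)\,\rho(aa^*).
\]
Here $\rho(aa^*)$ is a positive multiple of the integral, over the cosphere bundle, of the squared modulus of the principal symbol of $a$. Thus the Ansatz is not a cocycle.
\end{ex}

\begin{ex}
In the odd case $\tau$ is always a cocycle, but under (H1)--(H3) its class can be wrong. Let $\fH$ have the orthonormal basis $f_n^\pm$, $n\in\Z$, with $Df_n^\pm=\pm2^nf_n^\pm$ and $Uf_n^\pm=f_{n+1}^\pm$. Let $\cA$ be spanned by the finite matrices and the two projections onto the closed spans of $\{f_n^+\}_{n\ge0}$ and $\{f_n^-\}_{n\ge0}$. Since $[D,\cA]$ consists of finite matrices, $\tau=0$. Yet the unitization of $\cA_G$ contains the unitary
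\[
\cdots\mapsto f_1^-\mapsto f_0^-\mapsto f_0^+\mapsto f_1^+\mapsto\cdots
\]
fixing the other basis vectors, and its compression to $F=1$ has index $-1$. Here the zeta functions have infinitely many poles on the imaginary axis, so the decay assumption of \cite{M} holds only away from these poles.
\end{ex}

\begin{thebibliography}{99}

\bibitem{CPRS} {\sc A. L. Carey, J. Phillips, A. Rennie, F. A. Sukochev}, The Chern character of semifinite spectral triples, \textit{J. Noncommut. Geom.} \textbf{2} (2008), 141--193.

\bibitem{Con} {\sc A. Connes}, Noncommutative differential geometry, \textit{Publ. Math. IH\'ES} \textbf{62} (1985), 257--360.

\bibitem{CM95} {\sc A. Connes, H. Moscovici}, The local index formula in noncommutative geometry, \textit{Geom. Funct. Anal.} \textbf{5} (1995), 174--243.

\bibitem{CM98} {\sc A. Connes, H. Moscovici}, Hopf algebras, cyclic cohomology and the transverse index theorem, \textit{Commun. Math. Phys.} \textbf{198} (1998), 199--246.

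\bibitem{CM08} {\sc A. Connes, H. Moscovici}, Type III and spectral triples, in \textit{Traces in Number Theory, Geometry and Quantum Fields}, Aspects Math. E38, Vieweg, 2008, 57--71.

\bibitem{CQ} {\sc J. Cuntz, D. Quillen}, Excision in bivariant periodic cyclic cohomology, \textit{Invent. Math.} \textbf{127} (1997), 67--98.

\bibitem{Dave} {\sc S. Dave}, An equivariant noncommutative residue, arXiv:math/0610371.

\bibitem{GS} {\sc E. Getzler, A. Szenes}, On the Chern character of a theta-summable Fredholm module, \textit{J. Funct. Anal.} \textbf{84} (1989), 343--357.

\bibitem{GMR} {\sc M. Goffeng, B. Mesland, A. Rennie}, Untwisting twisted spectral triples, arXiv:1903.02463.

\bibitem{Goo} {\sc T. G. Goodwillie}, Cyclic homology, derivations, and the free loopspace, \textit{Topology} \textbf{24} (1985), 187--215.

\bibitem{Hig} {\sc N. Higson}, The residue index theorem of Connes and Moscovici, in \textit{Surveys in Noncommutative Geometry}, Clay Math. Proc. 6, Amer. Math. Soc., 2006, 71--126.

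\bibitem{JLO} {\sc A. Jaffe, A. Lesniewski, K. Osterwalder}, Quantum $K$-theory I. The Chern character, \textit{Commun. Math. Phys.} \textbf{118} (1988), 1--14.

\bibitem{Kas} {\sc D. Kastler}, Cyclic cocycles from graded KMS functionals, \textit{Commun. Math. Phys.} \textbf{121} (1989), 345--350.

\bibitem{Lod} {\sc J.-L. Loday}, \textit{Cyclic Homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

\bibitem{M} {\sc H. Moscovici}, Local index formula and twisted spectral triples, in \textit{Quanta of Maths}, Clay Math. Proc. 11, Amer. Math. Soc., 2010. Cited with the numbering of arXiv:0902.0835.

\bibitem{Nis} {\sc V. Nistor}, Higher index theorems and the boundary map in cyclic cohomology, \textit{Doc. Math.} \textbf{2} (1997), 263--295.

\bibitem{P10} {\sc D. Perrot}, Quasihomomorphisms and the residue Chern character, arXiv:0804.1048.

\bibitem{P13} {\sc D. Perrot}, Pseudodifferential extension and Todd class, arXiv:1112.1850.

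\bibitem{Rod} {\sc R. Rodsphon}, The Radul cocycle, the Chern--Connes character, and manifolds with conical singularities, arXiv:2211.03993.

\end{thebibliography}

\end{document}
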